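\documentclass[a4paper,10pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{hypo}{Hypothesis}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathscr L}
\newcommand{\B}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\x}{\mathbf x}
\newcommand{\der}{\mathrm d}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ent}{Ent}
\numberwithin{equation}{section}

\begin{document}
\title{A probabilistic approach to the mean field limit\\ of ergodic Nash systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
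\maketitle

\textbf{Abstract:} We prove that, in dimension at most three, the symmetric solutions of the ergodic $N$-player Nash system with bounded controls and monotone coupling all converge uniformly to a solution of the ergodic master equation. The rate is $N^{-1+\varepsilon}$, and no a priori estimate is assumed. For this class of games this answers a question of Cardaliaguet and Rainer, who showed that convergence can fail when the players remember the past. The proof takes the combination of Girsanov's theorem and coupling used in \cite{HM}, and applies it over times of order $1/N$ to two configurations which differ by the exchange of two players.

\section{Introduction}
Our subject is the behaviour, as $N\to\infty$, of the ergodic Nash system
\begin{align}\label{nash}
\lambda_N-\sum_{j=1}^N\Delta_jv^i+H(x_i,D_iv^i)+\sum_{j\ne i}H_p(x_j,D_jv^j)\cdot D_jv^i=F(x_i,m^i_\x),\qquad 1\le i\le N,
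\end{align}
where $\x=(x_1,\dots,x_N)\in(\T^d)^N$ and $m_\x^i=\frac1{N-1}\sum_{j\ne i}\delta_{x_j}$. The unknowns are the functions $v^i$ and the constant $\lambda_N$. The system describes the Markov equilibria of a game in which each player steers a Brownian particle, sees the current positions of all the others, and minimizes a long-run average cost. We take $H$ smooth, strictly convex in $p$, and associated with bounded controls and a bounded running cost. We take $F$ smooth and monotone in the sense of Lasry and Lions. The expected limit is the ergodic master equation
\begin{align}\label{master}
\lambda-\Delta_x\chi+H(x,D_x\chi)-\int\big(\Delta_y\chi'+b(y,m)\cdot D_y\chi'\big)(x,m,y)\,m(\der y)=F(x,m),
\end{align}
in which $\chi'$ is the derivative of $\chi(x,m)$ in the measure $m$, and $b(x,m)=-H_p(x,D_x\chi(x,m))$.

When each player uses only her own position, the mean field limit of ergodic games is well understood (see \cite{LL}, \cite{Fe} or \cite{ABC}). When the players observe each other, the general results concern a fixed horizon. In \cite{CDLL}, Cardaliaguet, Delarue, Lasry and Lions obtain the rate $1/N$ for Lipschitz Hamiltonians by means of the master equation. In \cite{La}, Lacker treats all closed-loop equilibria by compactness. Estimates which avoid the master equation are given in \cite{CJR}. For long horizons, linear-quadratic Nash systems are analysed in \cite{CiRe,Re}, and turnpike estimates under displacement monotonicity are proved in \cite{CZ}.

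In \cite{CP}, Cardaliaguet and Porretta construct a weak solution of \eqref{master}. In \cite{CR}, Cardaliaguet and Rainer show that ergodic games need not converge to it. If the strategies may depend on past positions, the symmetric equilibrium payoffs fill an interval in the limit, although the mean field game has only one solution. They leave the Markov case, that is the convergence of \eqref{nash}, as an open problem. We know of no result on it that covers arbitrary symmetric solutions.

The difficulty is not merely the dependence of constants on the horizon. A solution of \eqref{nash} solves the finite horizon system with itself as terminal datum, and the only obvious bound on this datum is of order $e^{CN}$. The configuration of the players could serve as a memory for rewards and punishments.

We show that this does not happen. If $d\le3$, every symmetric solution of \eqref{nash} satisfies
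\begin{align*}
|\lambda_N-\lambda|+\max_{i,\x}|v^i(\x)-\chi(x_i,m_\x)-L_N|\le C_\varepsilon N^{-1+\varepsilon}
\end{align*}
for some $L_N\in\R$, where $m_\x=\frac1N\sum_j\delta_{x_j}$.

The method comes from Hu and Madec \cite{HM}. They turn an unknown nonlinear term into a bounded drift by Girsanov's theorem, and then use a coupling estimate which depends on this drift only through its supremum norm. In dimension $Nd$ such an estimate has constants of order one only up to time $1/N$. This is long enough to couple a configuration with the one obtained by exchanging two players at distance $N^{-1/2}$, whatever the strategies are. When $d\le3$, each player takes part in many such encounters per unit of time. Symmetric Markov strategies therefore lose track of who is who, and cannot reward individuals. There remains the common part of the values $v^i$. We start the game from its extrema and conclude with a second coupling estimate.

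Several ideas come from elsewhere. The comparison of $v^i$ with $\chi(x_i,m_\x)$ is that of \cite{CDLL}, and our estimates on $\chi$ follow \cite{CDLL,CP}. The averaging of the Girsanov densities of individual deviations is due to Lacker \cite{La}. That incentives must vanish at an extremal continuation value is the argument of Sannikov and Skrzypacz \cite{SS}.

What is new is: (1) an exchange estimate for all symmetric bounded drifts (Theorem \ref{exchange}); (2) the convergence of all symmetric solutions of \eqref{nash}, with the optimal exponent (Theorem \ref{second}); (3) the convergence of all symmetric Markov equilibria of the ergodic game (Theorem \ref{game}). We do not treat non-symmetric solutions, dimensions $d\ge4$, or unbounded controls, which are allowed in \cite{CR}.

Section 2 fixes the notation. Section 3 contains the coupling estimates and the facts we need on \eqref{master} and \eqref{nash}. The convergence is proved in Section 4, first in a rough form and then in its final form. Section 5 deals with the game.

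\section{Notations}
Throughout, $d\le3$ and $\PP$ is the set of probability measures on $\T^d=\R^d/\mathbb Z^d$. We write $\langle\phi,\nu\rangle$ for the pairing of functions and distributions on $\T^d$, and $\|\cdot\|_k$ for the norm of the Sobolev space $H^k(\T^d)$, $k\in\mathbb Z$. Recall that $H^{k+2}\subset C^k$. We set $[\phi]_k=\|\phi-\int\phi\|_k$ and $\|\nu\|=\|\nu\|_{-5}$. Also, $\osc\phi=\sup\phi-\inf\phi$, and $\Ent(\cdot|\cdot)$ is the relative entropy.

A function $\Phi:\T^d\times\PP\to\R$ is \emph{monotone} if $\langle\Phi(\cdot,m)-\Phi(\cdot,m'),m-m'\rangle\ge0$ for all $m,m'$. It is \emph{regular} if there is a function $\Phi'$ such that
\begin{align*}
\Phi(x,m')-\Phi(x,m)=\int_0^1\langle\Phi'(x,(1-s)m+sm',\cdot),m'-m\rangle\,\der s
\end{align*}
and, for every $k$,
\begin{align*}
\|\Phi(\cdot,m)\|_{C^k}+\|\Phi'(\cdot,m,\cdot)\|_{C^k}\le C_k,\qquad\|\Phi'(\cdot,m,\cdot)-\Phi'(\cdot,m',\cdot)\|_{C^k}\le C_k\|m-m'\|_{-k}.
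\end{align*}
By Taylor expansion along partitions, It\^o's formula applies to a regular function of a $\PP$-valued semimartingale. The term of second order in the measure is then bounded by a constant times its quadratic variation in $H^{-5}$.

For a family $z=(z^i)_{i\le N}$ we set
\begin{align*}
\bar z=\frac1N\sum_iz^i,\quad\tilde z^i=z^i-\bar z,\quad(z,z')_N=\frac1N\sum_iz^i\cdot z'^i,\quad|z|_N^2=(z,z)_N=\frac{|z|^2}N.
\end{align*}
On $(\T^d)^N$, $D_j$ and $\Delta_j$ act on $x_j$ and $D$ is the full gradient. Thus $|D\phi|_N^2=\frac1N\sum_{i,j}|D_j\phi^i|^2$ for a family of functions $(\phi^i)$. Such a family is \emph{symmetric} if $\phi^i(x_{\sigma(1)},\dots,x_{\sigma(N)})=\phi^{\sigma(i)}(\x)$ for every permutation $\sigma$.

The positive constants $c,C,\eta$ may change from line to line. They do not depend on $N$, on the solution of \eqref{nash}, or on initial conditions. We write $A\preceq B$ if
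\begin{align*}
A\le C_{\varepsilon,k}(N^\varepsilon B+N^{-k})\quad\text{for all }\varepsilon>0,\ k\ge1.
\end{align*}
An event is \emph{negligible} if its probability is $\preceq0$. A union of polynomially many uniformly negligible events is negligible.

\section{Preliminaries}
\subsection{The perturbed SDE}
Let $\der\xi_t=\beta_t\der t+\sqrt2\,\der W_t$ in any dimension. Let $\Pb'$ be the Girsanov measure under which the drift is $\beta'$, and suppose that $\int|\beta-\beta'|^2\der t\le\Lambda$. Then $\Ent(\Pb|\Pb')=\frac14\E\int|\beta-\beta'|^2\der t$, and H\"older's inequality gives, for every event $B$ and $\varepsilon\in(0,1)$,
\begin{align}\label{girs}
\Pb(B)\le C_{\Lambda,\varepsilon}\Pb'(B)^{1-\varepsilon},\qquad\Pb'(B)\le C_{\Lambda,\varepsilon}\Pb(B)^{1-\varepsilon}.
\end{align}
On a torus, the coupling estimate used in \cite{HM} takes the following classical form.

\begin{lemm}[Basic coupling estimate]\label{bce}
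Let $P_{s,t}$ be the transition operators of $\Delta+\beta_t\cdot D$ on $\T^n$. Then $\osc P_{s,t}\phi\le Ce^{-\eta(t-s)}\osc\phi$, where $C$ and $\eta$ depend only on $n$ and $\sup|\beta|$. If $n=d$ and $\beta_t$ is bounded in every $C^k$, then $[P_{s,t}\phi]_k\le C_ke^{-\eta(t-s)}[\phi]_k$ for $k\ge2$. By duality, the same decay holds in $H^{-k}$ for $P_{s,t}^*$ acting on distributions of zero mass.
\end{lemm}
\begin{proof}
By \eqref{girs}, a set of Lebesgue measure at least $1/2$ has probability at least $c$ after one unit of time, from any starting point. Apply this to the sets where $\phi$ lies above and below its median. This gives $\osc P_{s,s+1}\phi\le(1-c)\osc\phi$. The rest follows from parabolic regularity on unit time intervals.
\end{proof}

\subsection{The ergodic master equation}
The following assumptions are in force in the whole paper.
\begin{hypo}\label{hyp}
\begin{enumerate}
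\item $H\in C^\infty(\T^d\times\R^d)$ and $H_{pp}>0$. The functions $H_x$, $H_p$, $H_{pp}$ and $\ell:=p\cdot H_p-H$ are bounded.
\item $F$ is regular and monotone.
\end{enumerate}
\end{hypo}
An example is $H=\sqrt{1+|p|^2}+V(x)$. One may also take $H$ equal to $\frac12|p|^2+V(x)$ on any prescribed ball.

Put $\B(x;p,p')=H(x,p')-H(x,p)-H_p(x,p)\cdot(p'-p)$. Then
\begin{align}\label{breg}
c|H_p(x,p)-H_p(x,p')|^2\le\B(x;p,p')\le C|H_p(x,p)-H_p(x,p')|^2,
\end{align}
where the upper bound requires $p'$ to stay in a bounded set. The lower bound follows from $0\le H_{pp}\le C$. For the upper bound, $\B\le C\min(1,|p-p'|^2)$ because $\ell$ is bounded, while $|H_p(x,p)-H_p(x,p')|\ge c\min(1,|p-p'|)$.

We use two classical results, which follow from Schauder's theorem and monotonicity (see \cite{LL} and \cite[Chapter 3]{CDLL}). First, the stationary system
\begin{align*}
\lambda-\Delta u_*+H(x,Du_*)=F(x,m_*),\qquad\Delta m_*+\dv(m_*H_p(x,Du_*))=0
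\end{align*}
has a unique solution with $m_*\in\PP$ and $\int u_*=0$. It is smooth and $m_*>0$. Second, for all $T>0$ and $m_0\in\PP$, the system
\begin{align}\label{mfg}
-\partial_tu+\lambda-\Delta u+H(x,Du)=F(x,m_t),\quad\partial_tm=\Delta m+\dv(mH_p(x,Du)),\quad u_T=u_*,
\end{align}
has a unique solution on $[0,T]$ starting from $m_0$. We set $b_*=-H_p(\cdot,Du_*)$ and $\A=\Delta+b_*\cdot D$.

We need more regularity of $\chi$ than is stated in \cite{CP}, so we give the construction.

\begin{lemm}\label{linear}
Let $L_t=\Delta+\beta_t\cdot D$. Let $K_t$ be integral operators with $\langle K_t\rho,\rho\rangle\ge0$ whenever $\rho$ has zero mass. Assume that $\beta_t$ and the kernel of $K_t$ are bounded in every $C^k$. Let $A_t$ be measures of bounded mass with values in nonnegative symmetric matrices. If $k\ge3$ and $\rho_0,g_t$ have zero mass, then the system
\begin{align*}
\partial_tz+L_tz+K_t\rho+f=0,\qquad\partial_t\rho=L_t^*\rho+\dv(A_tDz)+g,
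\end{align*}
with $\rho_0$ and $z_T$ given, has a unique mild solution. For $0\le\eta\le\eta_k$, the function $n_t=[z_t]_k+\|\rho_t\|_{-k}$ satisfies
\begin{align*}
\sup_{t\le T}e^{2\eta t}n_t^2+\int_0^Te^{2\eta t}n_t^2\,\der t\le C_k\Big(\|\rho_0\|_{-k}^2+e^{2\eta T}[z_T]_k^2+\int_0^Te^{2\eta t}([f_t]_k^2+\|g_t\|_{-k}^2)\,\der t\Big).
\end{align*}
The constants $\eta_k>0$ and $C_k$ do not depend on $T$.
\end{lemm}
\begin{proof}
Let $\eta=0$. Call $\mathcal X^2$ the left-hand side and $\mathcal N^2$ the bracket on the right. Put $I_t=\int Dz\cdot A_t(\der x)Dz$, so that $\|\dv(A_tDz)\|_{-k}^2\le CI_t$. Duhamel's formula and Lemma \ref{bce} give $\mathcal X^2\le C(\mathcal N^2+\int I_t\der t)$. Moreover,
\begin{align}\label{duality}
\frac{\der}{\der t}\langle z,\rho\rangle=-I_t-\langle K_t\rho,\rho\rangle-\langle f,\rho\rangle+\langle z,g\rangle,
\end{align}
so $\int I_t\der t\le C\mathcal N\mathcal X$. Hence $\mathcal X\le C\mathcal N$. Existence follows by the continuity method applied to $sK_t$, $s\in[0,1]$. Finally, $e^{\eta t}(z,\rho)$ solves the system with sources $e^{\eta t}(f-\eta z)$ and $e^{\eta t}(g+\eta\rho)$. The extra terms are absorbed when $\eta$ is small.
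\end{proof}

\begin{lemm}[The master field]\label{chi}
Equation \eqref{master} has a regular monotone solution $\chi$ with $\chi(\cdot,m_*)=u_*$.
\end{lemm}
\begin{proof}
The first equation in \eqref{mfg} can be read as a linear equation with bounded drift $-H_p$ and bounded source $\ell+F-\lambda$. By Lemma \ref{bce} and parabolic regularity, $Du_t$ is bounded in every $C^k$, uniformly in $T$ and $m_0$. Set $U^T(\cdot,m_0)=u_0$. Then $U^T(\cdot,m_*)=u_*$.

Let $(u,m)$ and $(u',m')$ be two solutions, and let $(u^s,m^s)$ be their convex combinations. The difference solves the system of Lemma \ref{linear} with $f=g=z_T=0$ and
\begin{align*}
\beta=-\int_0^1H_p(\cdot,Du^s)\der s,\quad A=\int_0^1H_{pp}(\cdot,Du^s)m^s\der s,\quad K=\int_0^1F'(\cdot,m^s,\cdot)\der s.
\end{align*}
Therefore
\begin{align}\label{turnpike}
[u_t'-u_t]_k+\|m'_t-m_t\|_{-k}\le C_ke^{-\eta_kt}\|m_0'-m_0\|_{-k},\qquad k\ge3,
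\end{align}
and $U^T$ is monotone by \eqref{duality}.

Let $\Lambda_{m_0,m_0'}:\rho_0\mapsto z_0$ be the solution operator for these coefficients. It is symmetric in its two indices, and it maps $m_0'-m_0$ to $U^T(\cdot,m_0')-U^T(\cdot,m_0)$. It is bounded from $H^{-k}$ to $H^k$, since the mean of $z_0$ is controlled by
\begin{align}\label{mean}
\|z_0\|_\infty\le\|z_T\|_\infty+C_k\int_0^T(\|\rho_t\|_{-k}+\|f_t\|_\infty)\der t.
\end{align}
Subtract the solutions which define $\Lambda_{m_0,m_0'}\rho_0$ and $\Lambda_{m_0,m_0}\rho_0$. By \eqref{turnpike}, the difference of the coefficients produces sources with
\begin{align*}
\|f_t\|_{k+1}+\|g_t\|_{-k-1}\le C_ke^{-\eta t}\|m_0'-m_0\|_{-k}\|\rho_0\|_{-k}.
\end{align*}
Lemma \ref{linear} and \eqref{mean} then show that $\Lambda_{m_0,m_0'}-\Lambda_{m_0,m_0}$ has norm at most $C_k\|m_0'-m_0\|_{-k}$. As $k$ is arbitrary, $U^T$ is regular uniformly in $T$, with derivative $\Lambda_{m,m}(\delta_y-\der x)$.

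Now compare on $[0,T]$ the solutions with horizons $T'>T$ and the same $m_0$. Here $\rho_0=0$ and $z_T=U^{T'-T}(\cdot,m'_T)-u_*$. This is $O(e^{-\eta T})$ in $H^3$, by \eqref{turnpike} applied to $m'$ and $m_*$. Hence $|U^{T'}-U^T|\le C(1+T)e^{-\eta T}$. The limit $\chi$ of $U^T$ is monotone, and it is regular by Ascoli's theorem. Letting $T\to\infty$ in $u_t=U^{T-t}(\cdot,m_t)$, we get a solution of the two equations in \eqref{mfg} on $[0,\infty)$ with $u_t=\chi(\cdot,m_t)$. Differentiating at $t=0$ gives \eqref{master}.
\end{proof}

\subsection{The particle system}
Call a drift $\beta=(\beta^i)$ on $(\T^d)^N$ \emph{admissible} if it is Lipschitz and $|\beta^i|\le1+\sup|H_p|$ for every $i$. No estimate below depends on its Lipschitz constant. We consider
\begin{align}\label{sde}
\der X_t^i=\beta^i(X_t)\der t+\sqrt2\,\der W_t^i,\qquad\LL^\beta=\sum_j(\Delta_j+\beta^j\cdot D_j).
\end{align}
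Given $T\ge1$ and an initial law $\varpi_0$, the \emph{occupation measure} is the probability measure
\begin{align*}
\varpi(f)=\frac1T\int_0^\infty e^{-t/T}\E f(X_t)\,\der t.
\end{align*}
It is absolutely continuous, and
\begin{align}\label{resolvent}
\varpi(\LL^\beta f)=\frac1T\big(\varpi(f)-\varpi_0(f)\big),\qquad f\in C^{1,1}.
\end{align}
If \eqref{sde} is restarted from $\varpi$, its law at time $t$ is at most $e^{t/T}\varpi$, and lies within $t/T$ of $\varpi$ in total variation. An invariant law is its own occupation measure.

We write $\nu=m_\x-m_*$ and $\pi_*=m_*^{\otimes N}$. When $b$ and $b_*$ are used as drifts on $(\T^d)^N$, they stand for the families $(b(x_i,m_\x))_i$ and $(b_*(x_i))_i$.

\begin{lemm}\label{attract}
For every admissible $\beta$, every initial law and $t\ge1$,
\begin{align*}
N\E\|\nu_t\|^2+\Ent(\mathrm{Law}(X_t)|\pi_*)\le C\Big(1+Ne^{-\eta t}+\int_0^te^{-\eta(t-s)}\E|\beta-b|^2(X_s)\,\der s\Big).
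\end{align*}
\end{lemm}
\begin{proof}
The process $\nu_t$ solves $\partial_t\nu=\A^*\nu-\dv\frac1N\sum_i(\beta^i-b_*(X^i))\delta_{X^i}$, up to a martingale whose quadratic variation grows at rate $O(1/N)$. By Lemma \ref{bce},
\begin{align}\label{duh}
\E\|\nu_t\|^2\le Ce^{-\eta t}\E\|\nu_0\|^2+\frac CN+C\int_0^te^{-\eta(t-s)}\E|\beta-b_*|_N^2\,\der s.
\end{align}
Let $V(m)=\langle\chi(\cdot,m)-u_*,m-m_*\rangle$. Then $0\le V\le C\|m-m_*\|^2$ and $|D_yV'|\le C\|m-m_*\|$. By \eqref{master}, monotonicity and \eqref{breg}, the derivative of $V$ along $\partial_tm=\Delta m-\dv(mb(\cdot,m))$ is at most $-c\int|b(\cdot,m)-b_*|^2\der m$. Thus
\begin{align}\label{lyap}
\LL^\beta V(m_\x)\le-c|b-b_*|_N^2+C\|\nu\|\,|\beta-b|_N+C/N.
\end{align}
For a small $\eta'>0$, let $I$, $J$ and $G-1$ be the integrals of $\E|b-b_*|_N^2$, $\E\|\nu_s\|^2$ and $\E|\beta-b|_N^2+1/N$ against $e^{\eta's}\der s$ on $[0,t]$. Then \eqref{duh} gives $J\le C(I+G)$, and \eqref{lyap} gives $I\le C(\eta'J+\sqrt{JG}+G)$. So $I\le CG$, and \eqref{duh} yields the bound on $\E\|\nu_t\|^2$.

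The measure $\pi_*$ is invariant for $\LL^{b_*}$. By the Holley--Stroock theorem and tensorization \cite[Chapter 5]{BGL}, it satisfies a logarithmic Sobolev inequality with a constant independent of $N$. If $f_t$ is the density of $X_t$ with respect to $\pi_*$, the entropy $\mathcal H_t=\E\log f_t(X_t)$ therefore satisfies
\begin{align*}
\mathcal H_t'=\E\big[-|D\log f_t|^2+(\beta-b_*)\cdot D\log f_t\big]\le-c\mathcal H_t+\E|\beta-b|^2+CN\E\|\nu_t\|^2.
\end{align*}
Finally $\mathcal H_1\le CN$, by comparison with Brownian motion.
\end{proof}

\begin{lemm}[Coupling near the master drift]\label{doeblin}
There is $c_0>0$ with the following property. Let $\varpi_\pm$ be occupation measures of admissible drifts $\beta_\pm$, with $T\ge c_0^{-1}\log N$ and $\varpi_\pm(|\beta_\pm-b|^2)\le c_0/\log N$. Then, for every continuous $f$,
\begin{align*}
\osc f\le C\big(\varpi_+(f-\min f)+\varpi_-(\max f-f)\big).
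\end{align*}
\end{lemm}
\begin{proof}
Let $\pi_*(B)\ge1/2$. Run the drift $b$, from any initial law, up to a time $s=C\log N$. By Lemma \ref{attract}, $N\E\|\nu_s\|^2$ and the entropy are then bounded.

Continue with the drift $b_*$ for a fixed large time $t_0$. The entropy decays exponentially, so $X_{s+t_0}\in B$ with probability at least $1/4$. By \eqref{duh}, this continuation has entropy at most $Ct_0$ with respect to the continuation with drift $b$. The inequality $\Pb'(A)\log(1/\Pb(A))\le\Ent(\Pb'|\Pb)+\log2$ shows that, with the drift $b$ throughout, $\Pb(X_{s+t_0}\in B)\ge c$.

Now start from $\varpi_\pm$. Replacing $b$ by $\beta_\pm$ on $[0,s+t_0]$ costs an entropy of at most $Cc_0$. For small $c_0$, Pinsker's inequality keeps the probability above $c/2$. Hence $\varpi_\pm(B)\ge c/(2e)$. Apply this to the sets where $f$ lies above and below its median under $\pi_*$.
\end{proof}

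For $r$ the inverse of an integer, we cut $\T^d$ into cubes of side $r$, called \emph{cells}. We set $r_N=1/\lceil N^{1/10}\rceil$.

\begin{lemm}\label{cells}
Let $(\mu_t)$ be a continuous adapted $\PP$-valued process and $\sigma$ a stopping time. Assume that on $[0,\sigma\wedge1)$, for every $\phi\in C^{1,2}$,
\begin{align*}
\der\langle\phi,\mu\rangle=\big(\langle\partial_t\phi+\Delta\phi,\mu\rangle+B_t\big)\der t+\der M_t,\qquad|B_t|\le C_0\langle|D\phi|,\mu\rangle,
\end{align*}
where the quadratic variation of the martingale $M$ grows at rate at most $N^{-9/10}\|\phi\|_{C^1}^2$. Let $r=r_N$ and $\varepsilon>0$. Outside a negligible event, $\sigma\ge1$ implies that $N^{-\varepsilon}r^d\le\mu_1(Q)\le N^\varepsilon r^d$ for every cell $Q$.
\end{lemm}
\begin{proof}
Choose smooth functions $0\le\psi^-\le\mathbf 1_Q\le\psi^+\le1$, with gradients $O(1/r)$ and integrals comparable to $r^d$. Solve $\partial_t\phi^\pm+\Delta\phi^\pm\pm C_0|D\phi^\pm|=0$ with $\phi^\pm_1=\psi^\pm$. By comparison, $\|\phi_t^\pm\|_{C^1}\le C/r$. Each $\phi_0^\pm(x)$ is the expectation of $\psi^\pm$ for a diffusion with bounded drift, so \eqref{girs} gives $\phi_0^+\preceq r^d\preceq\phi_0^-$.

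The process $\langle\phi^+,\mu\rangle$ is a supermartingale and $\langle\phi^-,\mu\rangle$ is a submartingale. Their quadratic variations are $O(N^{-7/10})$, whereas $r^{2d}\ge cN^{-3/5}$. The exponential inequality for martingales concludes.
\end{proof}

This applies to $\mu_t=m_{X_t}$. So at any given time $t\ge1$, outside a negligible event, every cell of side $r_N$ contains at least $\sqrt N$ particles.

\subsection{The exchange estimate}
Given $\x$ and $z\in\R^N$, let $(\Pi z)^i$ be the average of $z^j$ over the indices $j$ such that $x_j$ lies in the cell of $x_i$. The operator $\Pi$ is an orthogonal projection. The next estimate is the reason for the restriction $d\le3$.

\begin{theo}[Exchange estimate]\label{exchange}
Let $r\in\{r_N,1\}$. Let $\beta$ be admissible and symmetric, and let $\phi$ be a symmetric family of $C^{1,1}$ functions bounded by $N$. If every cell contains at least $\sqrt N$ of the points $x_i$, then
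\begin{align*}
|\phi(\x)-\Pi\phi(\x)|_N^2\preceq\E_\x\int_0^{2r^2}\big(|D\phi|_N^2+|\LL^\beta\phi|_N^2\big)(X_t)\,\der t.
\end{align*}
\end{theo}
\begin{proof}
\emph{Step 1: exchanging two close players.} Put $\mathsf d^i(\mathbf y)=\E_{\mathbf y}|\phi^i(X_{1/N})-\phi^i(\mathbf y)|^2$. We claim that
\begin{align}\label{swap}
|y_i-y_j|\le N^{-1/2}\quad\Longrightarrow\quad|\phi^i(\mathbf y)-\phi^j(\mathbf y)|^2\le C\big(\mathsf d^i(\mathbf y)+\mathsf d^j(\mathbf y)\big).
\end{align}
Let $\mathbf y'$ be $\mathbf y$ with $y_i$ and $y_j$ exchanged, and let $\mathsf G$ be the law of $\mathbf y+\sqrt2W_{1/N}$. This is also the law at time $1/N$ of a Brownian motion started from $\mathbf y'$ with a constant drift of norm at most $\sqrt{2N}$. Since $|\beta|^2\le CN$, inequality \eqref{girs} applies on $[0,1/N]$ with $\Lambda$ independent of $N$. So, for every Borel set $B$,
\begin{align*}
\min\big(\Pb_{\mathbf y}(X_{1/N}\in B),\ \Pb_{\mathbf y'}(X_{1/N}\in B)\big)\ge c\,\mathsf G(B)^2.
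\end{align*}
Let $2\delta=|\phi^i(\mathbf y)-\phi^i(\mathbf y')|$. One of the sets $\{|\phi^i-\phi^i(\mathbf y)|\ge\delta\}$ and $\{|\phi^i-\phi^i(\mathbf y')|\ge\delta\}$ has $\mathsf G$-measure at least $1/2$. Hence $\delta^2\le C(\mathsf d^i(\mathbf y)+\mathsf d^i(\mathbf y'))$. By symmetry, $\phi^i(\mathbf y')=\phi^j(\mathbf y)$ and $\mathsf d^i(\mathbf y')=\mathsf d^j(\mathbf y)$. This proves \eqref{swap}.

\emph{Step 2: counting encounters.} Let $I$ be the set of indices of the points of $\x$ in one cell, and let $n=|I|$. Let $\mathcal T$ be the set of multiples of $1/N$ in $[r^2/2,r^2]$. For $i\ne j$ in $I$, put
\begin{align*}
n_{ij}=\#\{s\in\mathcal T:|X_s^i-X_s^j|\le N^{-1/2}\},\qquad S_i=\sum_{j\in I\setminus\{i\}}n_{ij},\qquad\mathsf p=(r\sqrt N)^{2-d}.
\end{align*}
Since $d\le3$ and $n\ge\sqrt N$, we have $n\mathsf p\ge1$.

Write $\E^0$ for the expectation when $\beta=0$. An encounter at a given time of $\mathcal T$ then has probability comparable to $(r\sqrt N)^{-d}$, so $\E^0n_{ij}\ge c\mathsf p$. Conditionally on $X^i$, the variables $n_{ij}$ are independent. The Markov property and the bound $Cs^{-d/2}$ on the heat kernel give
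\begin{align*}
\E^0[n_{ij}^k\,|\,X^i]\le C_k\,\mathsf p\,G^{k-1},\qquad G=\sum_{0\le l\le Nr^2}(1+l)^{-d/2}\le C(\mathsf p+\log N).
\end{align*}
Expanding the power, we find $\E^0S_i^k\le C_k(n\mathsf p+G)^k\preceq(n\mathsf p)^k$.

Now $S_i^k$ is a sum of polynomially many indicators, each involving at most $k+1$ particles. Removing the drift of those particles only, we may use \eqref{girs} with $\Lambda=C(k+1)$. The same holds for $n_{ij}$. So for the true dynamics, $\mathsf p\preceq\E n_{ij}$ and $\E S_i^k\preceq(n\mathsf p)^k$ for every $k$. In particular, $\{S_i>N^\varepsilon n\mathsf p\}$ is negligible for every $\varepsilon>0$.

\emph{Step 3: summation.} Apply \eqref{swap} at each encounter and use the triangle inequality. This gives
\begin{align*}
\sum_{i\ne j\in I}n_{ij}|\phi^i(\x)-\phi^j(\x)|^2\le C\sum_{i\in I}S_i\Big(\sup_{s\le r^2}|\phi^i(X_s)-\phi^i(\x)|^2+\sum_{s\in\mathcal T}\mathsf d^i(X_s)\Big).
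\end{align*}
The bracket is polynomially bounded. By It\^o's formula and Doob's inequality, its expectation is at most $CJ_i$, where $J_i=\E_\x\int_0^{2r^2}(|D\phi^i|^2+|\LL^\beta\phi^i|^2)\der t$. Take expectations and divide by $n\mathsf p$:
\begin{align*}
\sum_{i\in I}|\phi^i(\x)-(\Pi\phi(\x))^i|^2=\frac1{2n}\sum_{i,j\in I}|\phi^i(\x)-\phi^j(\x)|^2\preceq\sum_{i\in I}J_i.
\end{align*}
It remains to sum over the cells.
\end{proof}

\subsection{The Nash system}
A \emph{symmetric solution} is a pair $(v,\lambda_N)$ satisfying \eqref{nash}, where $v$ is a symmetric family of $C^2$ functions. With $\alpha^i=-H_p(x_i,D_iv^i)$ and $\LL=\LL^\alpha$, the system reads
\begin{align}\label{poisson}
\LL v^i+\ell(x_i,D_iv^i)+F(x_i,m_\x^i)=\lambda_N.
\end{align}

\begin{lemm}[Existence]\label{exist}
Symmetric solutions exist for every $N\ge2$. They all satisfy $|\lambda_N|\le C$ and $\osc v^i\le C_N$.
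\end{lemm}
\begin{proof}
Given a symmetric $C^1$ family, freeze $\alpha$ and $\ell$ in \eqref{poisson}. The drift and the source are bounded independently of this family. By Lemma \ref{bce}, the resulting Poisson equations have a unique solution with zero mean. It is symmetric, and bounded in every $W^{2,p}$ by a constant depending on $N$ and $p$. Schauder's theorem gives a fixed point, which is $C^2$ by elliptic regularity. The same bounds apply to any solution.
\end{proof}

From now on we fix a symmetric solution. By Lemma \ref{exist}, we may assume that $N$ is large. We set
\begin{align*}
w^i=v^i-\chi(x_i,m_\x),\qquad a=\alpha-b,\qquad Y=\bar w,\qquad R=|\tilde w|_N,\qquad\EE=|D\tilde w|_N^2.
\end{align*}
The functions $w^i$ are $C^{1,1}$. Differentiate $\chi(x_i,m_\x)$ and use \eqref{master} and \eqref{poisson}. We get, almost everywhere,
\begin{align}\label{eqw}
\LL w^i=\lambda_N-\lambda-q^i,
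\end{align}
where
\begin{align*}
q^i=\B\big(x_i;D_iv^i,D_x\chi(x_i,m_\x)\big)+\frac1N\sum_jD_y\chi'(x_i,m_\x,x_j)\cdot a^j+O(1/N).
\end{align*}
By \eqref{breg} and the boundedness of $a^i$,
\begin{align}\label{q}
|q^i|\le C\big(|a^i|^2+|a|_N+1/N\big),\qquad|q|_N\le C\big(|a|_N+1/N\big).
\end{align}

\begin{lemm}\label{spread}
We have $\max R\preceq1$. In particular, $|\tilde w^i|\le N$.
\end{lemm}
\begin{proof}
Let $R$ reach its maximum $R_0>0$ at $\x$. We have $\LL R^2=2\EE-2(\tilde w,q)_N$ and $\E_\x R^2(X_2)\le R_0^2$. Hence $\E_\x\int_0^2\EE\,\der t\le CR_0$. Theorem \ref{exchange}, with $r=1$, $\beta=\alpha$ and $\phi=\tilde w/R_0$, gives $1\preceq R_0^{-1}+R_0^{-2}$.
\end{proof}

\section{Large population behaviour}
Fix $\varsigma\in(0,1/200]$ and put $\tau=N^\varsigma$. Constants may now depend on $\varsigma$.

We have no useful bound on $Y$ yet. To control its gradient, we add to the equilibrium drift a small term that pushes $Y$ up or down. For $|\kappa|\le1/\tau$, let
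\begin{align}\label{tilt}
\beta=\alpha+\gamma,\qquad\gamma=-\frac{\kappa DY}{\sqrt{1+|DY|^2}}.
\end{align}
This drift is admissible and symmetric. We also set
\begin{align*}
h=\frac{|DY|^2}{\sqrt{1+|DY|^2}},\qquad g=\min\Big(\frac{|DY|}{\sqrt N},\frac{|DY|^2}N\Big).
\end{align*}
One checks directly that
\begin{align}\label{gh}
|\gamma|\le1/\tau,\qquad|\gamma|^2\le h,\qquad|\gamma|_N^2\le g\le2h/\sqrt N.
\end{align}

\subsection{First behaviour}
We rely on two propositions, proved in Section \ref{proofs}. The first says that only the gradient of the common value $Y$ can move the players away from the mean field feedback.

\begin{prop}\label{mono}
Every occupation measure of the drift \eqref{tilt} with $T\ge\tau$ satisfies
\begin{align*}
\varpi\big(|a|_N^2+\EE+R^2\big)\preceq\tau\big(\varpi(g)+N^{-2}\big).
\end{align*}
\end{prop}

The second shows a cancellation in the drift of $Y$.

\begin{prop}\label{bias}
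Let $\varpi$ be an occupation measure of the drift \eqref{tilt} with $T=N$. If $\varpi(h)\preceq\tau^3N^{-1/2}$, then $|\varpi(\bar q)|\preceq\tau^4N^{-5/8}$.
\end{prop}

\begin{theo}\label{first}
Under Hypothesis \ref{hyp}, every symmetric solution satisfies
\begin{align*}
|\lambda_N-\lambda|\le CN^{-3/5},\qquad\osc Y\le CN^{2/5}.
\end{align*}
\end{theo}
\begin{proof}
Take $T=N$. Let $\varpi_+$ be the occupation measure for $\kappa=1/\tau$, started at a minimum point of $Y$. Let $\varpi_-$ be the one for $\kappa=-1/\tau$, started at a maximum point. Since $\LL^\beta Y=\lambda_N-\lambda-\bar q-\kappa h$, identity \eqref{resolvent} gives
\begin{align}\label{extremal}
\begin{aligned}
N^{-1}\varpi_+(Y-\min Y)+\tau^{-1}\varpi_+(h)&=\lambda_N-\lambda-\varpi_+(\bar q),\\
N^{-1}\varpi_-(\max Y-Y)+\tau^{-1}\varpi_-(h)&=\varpi_-(\bar q)-(\lambda_N-\lambda).
\end{aligned}
\end{align}
All the terms on the left are nonnegative. Put $\mathsf h=\varpi_+(h)+\varpi_-(h)$. Adding the two identities and using \eqref{q}, \eqref{gh} and Proposition \ref{mono}, we get
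\begin{align*}
\mathsf h\preceq\tau^{3/2}\big(N^{-1/4}\mathsf h^{1/2}+N^{-1}\big).
\end{align*}
Hence $\mathsf h\preceq\tau^3N^{-1/2}$, and Proposition \ref{bias} applies to $\varpi_\pm$. Returning to \eqref{extremal}, we obtain
\begin{align*}
|\lambda_N-\lambda|+\tau^{-1}\mathsf h+N^{-1}\big(\varpi_+(Y-\min Y)+\varpi_-(\max Y-Y)\big)\preceq\tau^4N^{-5/8}.
\end{align*}
This proves the first claim. A second use of Proposition \ref{mono} now gives
\begin{align*}
\varpi_\pm(|\beta-b|^2)\le2N\varpi_\pm(|a|_N^2)+2\tau^{-2}\preceq\tau^6N^{-1/8}+\tau^{-2}.
\end{align*}
The right-hand side is polynomially small. So Lemma \ref{doeblin} applies, and $\osc Y\preceq\tau^4N^{3/8}$.
\end{proof}

\subsection{Second behaviour}
\begin{theo}\label{second}
Let $d\le3$ and assume Hypothesis \ref{hyp}. For every $\varepsilon>0$ there is $C_\varepsilon$ with the following property. For every $N\ge2$ and every symmetric solution of \eqref{nash}, there is $L_N\in\R$ such that
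\begin{align*}
|\lambda_N-\lambda|+\max_{i,\x}|v^i(\x)-\chi(x_i,m_\x)-L_N|\le C_\varepsilon N^{-1+\varepsilon}.
\end{align*}
Moreover, for the dynamics with drift $\alpha$,
\begin{align}\label{controls}
\sup_\x\ \E_\x\int_0^1|\alpha-b|_N^2(X_t)\,\der t\le C_\varepsilon N^{-2+\varepsilon}.
\end{align}
\end{theo}
\begin{proof}
We now take $\kappa=0$ and $T=\tau$. Put $\mathsf O=\osc Y$ and, for an occupation measure $\varpi$, $\mathsf a^2=\varpi(|a|_N^2)$. By \eqref{eqw}, \eqref{q} and Proposition \ref{mono},
\begin{align}\label{two}
\varpi(|\LL Y|)\le|\lambda_N-\lambda|+C(\mathsf a+1/N),\qquad\mathsf a^2\preceq\frac\tau N\varpi(|DY|^2)+\frac\tau{N^2}.
\end{align}

Let $y$ be either $Y-\min Y$ or $\max Y-Y$. Suppose that the initial law is the invariant law $\pi$ of $\LL$, or a Dirac mass at a zero of $y$. We apply \eqref{resolvent} to $y$ and to $y^2$, and use $\LL y^2=2|DY|^2+2y\LL y$. In the Dirac case we get $\varpi(y)\le\tau\varpi(|\LL Y|)$. In both cases we get $\varpi(|DY|^2)\le2\mathsf O\,\varpi(|\LL Y|)$.

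For $\varpi=\pi$ we have $\lambda_N-\lambda=\pi(\bar q)$. So \eqref{two} gives
\begin{align}\label{boot}
\mathsf a+|\lambda_N-\lambda|\preceq\tau(\mathsf O+1)/N.
\end{align}
With this bound on $\lambda_N-\lambda$, \eqref{two} shows that \eqref{boot} also holds for the two Dirac masses. By Theorem \ref{first}, $N\mathsf a^2$ is then polynomially small. Lemma \ref{doeblin} gives $\mathsf O\preceq\tau^2(\mathsf O+1)/N$. Therefore
\begin{align*}
\mathsf O\preceq\tau^2/N,\qquad|\lambda_N-\lambda|\preceq\tau/N.
\end{align*}

Now let the initial law be arbitrary. As $\LL Y$ is bounded, \eqref{resolvent} applied to $y^2$ gives $\varpi(|DY|^2)\le\mathsf O^2+C\mathsf O$. Hence $\mathsf a^2\preceq\tau^3/N^2$ by \eqref{two}. By \eqref{eqw} and \eqref{q}, for each $i$,
\begin{align*}
\varpi(|\LL w^i|)\le|\lambda_N-\lambda|+C(N\mathsf a^2+\mathsf a+1/N)\preceq\tau^3/N.
\end{align*}
Start from the extremal points of $w^i$. Then \eqref{resolvent} and Lemma \ref{doeblin} give $\osc w^i\preceq\tau^4/N$. By symmetry all the $w^i$ have the same range, and we choose $L_N$ in it. Since $\varsigma$ is arbitrarily small, the theorem follows.
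\end{proof}

\begin{rema}
The exponent $1$ cannot be improved. Take $d=1$, $H=\sqrt{1+p^2}-1$ and $F(m)=(\int\cos(2\pi y)\,m(\der y))^2$, so that $\lambda=0$. The system has a solution in which $v^i$ does not depend on $x_i$, given by $\lambda_N-\sum_j\Delta_jv^i=F(m_\x^i)$. Here $\lambda_N=1/(2N-2)$.
\end{rema}

\begin{rema}
Symmetry and monotonicity alone do not imply convergence. On the real line take $H=p^2/2$ and $F=\frac12x^2-\frac32(\int y\,m(\der y))^2$. This coupling is monotone and $\lambda=1$. Let $n=N-1$ and $y_i=\frac1n\sum_{j\ne i}x_j$. The functions
\begin{align*}
v^i=\tfrac12Ax_i^2+Bx_iy_i-\tfrac12n(A+s)y_i^2
\end{align*}
solve \eqref{nash} with $\lambda_N=-s$, provided that
\begin{align*}
A^2+2B^2/n=1,\qquad s=A+B-B/n,\qquad2ns(A+s)=B^2+3.
\end{align*}
The implicit function theorem gives solutions with $(A,B,ns)\to(1,-1,2)$. The dynamics are ergodic, with relaxation rates $A-B/n\sim1$ and $A+B\sim1/n$. Yet $\lambda_N\to0$. The common value has no minimum in this example, so \eqref{extremal} is not available.
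\end{rema}

\subsection{Proofs of the propositions}\label{proofs}

\noindent\textbf{Proof of Proposition \ref{mono}.}

\emph{Step 1: reduction to one time window.} Put $\mathcal S=\EE+|a|_N^2+N^{-2}$. By \eqref{eqw}, $\LL^\beta\tilde w^i=-\tilde q^i+\gamma\cdot D\tilde w^i$. So $|\LL^\beta\tilde w|_N^2\le C\mathcal S$. Let $r=r_N$ and let $\Pi$ be the corresponding projection. Theorem \ref{exchange} and Lemmas \ref{cells} and \ref{spread} give
\begin{align}\label{mix}
R^2(\x)\preceq\E_\x\int_0^2\mathcal S\,\der s,\qquad\E|\tilde w-\Pi\tilde w|_N^2(X_t)\preceq\E\int_t^{t+2r^2}\mathcal S\,\der s\quad(t\ge1).
\end{align}
In particular, $\varpi(R^2)\preceq\varpi(\mathcal S)$. Applying \eqref{resolvent} to $R^2$, we also have
\begin{align*}
\varpi(\EE)\le\tau^{-1}\varpi(R^2)+C\varpi(R^2)^{1/2}\big(\varpi(|a|_N^2)^{1/2}+N^{-1}+\tau^{-1}\varpi(\EE)^{1/2}\big).
\end{align*}
These two estimates imply
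\begin{align}\label{energy}
\varpi(\mathcal S+R^2)\preceq\varpi(|a|_N^2)+N^{-2}.
\end{align}
We shall prove that, for every initial law,
\begin{align}\label{window}
\E\int_0^\tau|a|_N^2\,\der t\preceq\frac\Sigma\tau+\tau G,\qquad\Sigma=\E\int_0^{3\tau}\mathcal S\,\der t,\quad G=\E\int_0^{3\tau}(g+N^{-2})\,\der t.
\end{align}
Apply this to the law of $X_{n\tau}$, multiply by $T^{-1}e^{-n\tau/T}$ and sum over $n\ge0$. The result is
\begin{align*}
\varpi(|a|_N^2)\preceq\tau^{-1}\varpi(\mathcal S)+\tau\varpi(g+N^{-2}).
\end{align*}
Together with \eqref{energy}, this gives the proposition.

\emph{Step 2: a weighted population of deviators.} By \eqref{mix} and Fubini's theorem, there are deterministic times $t_*\in[\tau,2\tau]$ and $t_n\in[2n-1,2n]$, $n\ge1$, such that
\begin{align}\label{times}
\E R^2(X_{t_*})\preceq\Sigma/\tau,\qquad\sum_{n\ge1,\ t_n\le t_*}\E|\tilde w-\Pi\tilde w|_N^2(X_{t_n})\preceq r^2\Sigma.
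\end{align}
Set $t_0=0$ and $m=m_{X_t}$. We define weights $Z^i$ with $Z_0^i=1$, and write
\begin{align*}
\hat m=\frac1N\sum_iZ^i\delta_{X^i},\qquad\hat p^i=D_x\chi(X^i,\hat m),\qquad\theta^i=\alpha^i(X)-b(X^i,\hat m).
\end{align*}
Between the times $t_n$ the weights solve
\begin{align*}
\der Z^i=-\frac{Z^i}{\sqrt2}\Big(\theta^i\cdot\der W^i-\frac1N\sum_jZ^j\theta^j\cdot\der W^j\Big),
\end{align*}
and at each $t_n$ we replace $Z$ by $\Pi Z$. Both operations preserve $Z^i>0$ and $\bar Z=1$, and the coefficients are Lipschitz in $Z$ on this simplex. Up to the normalization, $Z^i$ evolves as the Girsanov density of a deviation of player $i$ to $b(\cdot,\hat m)$.

Let $\hat L=\Delta+b(\cdot,\hat m)\cdot D$. Between the times $t_n$, It\^o's formula gives
\begin{align}\label{hatm}
\begin{aligned}
\der\langle\phi,\hat m\rangle={}&\langle\hat L\phi,\hat m\rangle\der t+\frac1N\sum_iZ^i\Big(\gamma^i+\frac{Z^i\theta^i}N\Big)\cdot D\phi(X^i)\der t\\
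&+\frac1N\sum_iZ^i\Big(\sqrt2D\phi(X^i)-\frac{\phi(X^i)-\langle\phi,\hat m\rangle}{\sqrt2}\theta^i\Big)\cdot\der W^i.
\end{aligned}
\end{align}

Fix a small $\varepsilon>0$, and let $\sigma$ be the first time at which some weight reaches $N^\varepsilon$. We claim that $\{\sigma\le t_*\}$ is negligible. By \eqref{hatm}, Lemma \ref{cells} applies to $\hat m$ on $[t_n-1,t_n)$ up to time $\sigma$. It also applies to $m$. So on $\{\sigma\ge t_n\}$, outside a negligible event, the averaged weights $\hat m_{t_n-}(Q)/m_{t_n}(Q)$ are at most $N^{\varepsilon/2}$. On $[t_n,t_{n+1})$, the ratio $Z^i_t/Z^i_{t_n}$ is the stochastic exponential of a martingale with bounded quadratic variation. It reaches $N^{\varepsilon/2}$ only on a negligible event. This proves the claim.

In Steps 2 to 4 we stop all processes at $\sigma$. The weights, $\theta$ and the functional $\Psi$ below are polynomially bounded, so stopping changes their expectations by $\preceq0$. Since $\varepsilon$ is arbitrary, powers of $N^\varepsilon$ are absorbed in the notation $\preceq$.

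Put $\Theta=\E\int_0^{t_*}|\theta|_N^2\der t$. The projection $\Pi$ does not increase $|Z-1|_N$, so It\^o's isometry gives
\begin{align}\label{Z}
\E|Z_t-1|_N^2\le\E|Z_{t-}-1|_N^2\preceq\Theta,\qquad t\le t_*.
\end{align}

\emph{Step 3: monotonicity.} Let $z^i=v^i(X)-\chi(X^i,\hat m)$ and $\Psi=(1-Z,z)_N$. Since $\bar Z=1$, terms independent of $i$ do not contribute, and
\begin{align}\label{Psi}
\Psi=(1-Z,\tilde w)_N+\langle\chi(\cdot,m)-\chi(\cdot,\hat m),m-\hat m\rangle.
\end{align}
We have $\Psi_0=0$. By the monotonicity of $\chi$, \eqref{times} and \eqref{Z},
\begin{align}\label{terminal}
-\E\Psi_{t_*}\preceq(\Theta\Sigma/\tau)^{1/2}.
\end{align}

At time $t_n$, the first term of \eqref{Psi} jumps by $(Z-1,\tilde w-\Pi\tilde w)_N$, where $Z=Z_{t_n-}$. The measure $\hat m$ jumps by at most $Cr|Z-1|_N$ in norm, and $\|m-\hat m\|\le C|Z-1|_N$. So the second term jumps by at most $Cr|Z-1|_N^2$. Hence
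\begin{align}\label{jumps}
\sum_{0<t_n\le t_*}\E|\Psi_{t_n}-\Psi_{t_n-}|\preceq r(\tau\Theta\Sigma)^{1/2}+r\tau\Theta.
\end{align}

We now compute the drift of $\Psi$. Put $\B^i=\B(X^i;D_iv^i,\hat p^i)$ and $\check\B^i=\B(X^i;\hat p^i,D_iv^i)$. Recall that $v^i=Y+\tilde w^i+\chi(x_i,m_\x)$. By \eqref{poisson}, \eqref{hatm} and \eqref{master}, the drift of $z^i$ is
\begin{align*}
(\lambda_N-\lambda+\gamma\cdot DY)-\B^i-F(X^i,m)+F(X^i,\hat m)+\gamma\cdot D\tilde w^i+O\big(|\gamma^i|+N^\varepsilon|\gamma|_N+N^{\varepsilon-1}\big).
\end{align*}
Its martingale part is $\sqrt2\sum_j\zeta^{ij}\cdot\der W^j$, where $\zeta^{ij}=D_jv^i-\delta_{ij}\hat p^i+O(N^{\varepsilon-1})$. The covariation with the weights contributes
\begin{align*}
\frac1N\sum_jZ^j\theta^j\cdot\Big(\zeta^{jj}-\frac1N\sum_iZ^i\zeta^{ij}\Big)
\end{align*}
to the drift of $\Psi$. In this expression $\theta^j\cdot(D_jv^j-\hat p^j)=-\B^j-\check\B^j$, and
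\begin{align*}
\frac1N\sum_iZ^i\zeta^{ij}=D_jY+\frac1N\sum_iZ^iD_j\tilde w^i+O(N^{\varepsilon-1}).
\end{align*}
By Jensen's inequality, the middle term has squared $|\cdot|_N$ norm in $j$ at most $N^\varepsilon\EE/N$. Since $\theta^j$ is bounded, $|\theta|_N|DY|/\sqrt N\le|\theta|_N\sqrt g+Cg$. Collecting terms, the drift of $\Psi$ is at most
\begin{align*}
&-\frac1N\sum_i(\B^i+Z^i\check\B^i)-\langle F(\cdot,m)-F(\cdot,\hat m),m-\hat m\rangle\\
&+CN^{2\varepsilon}\Big\{|Z-1|_N\Big(\frac{\sqrt\EE}\tau+\sqrt g+\frac1N\Big)+|\theta|_N\Big(\sqrt{\EE/N}+\sqrt g+\frac1N\Big)+g\Big\}.
\end{align*}
The first line is at most $-c|\theta|_N^2$, by \eqref{breg} and the monotonicity of $F$. Integrate on $[0,t_*]$ and use \eqref{Z}, \eqref{terminal}, \eqref{jumps} and $r\le1/\tau$:
\begin{align*}
\Theta\preceq(\Theta\Sigma/\tau)^{1/2}+(\tau\Theta G)^{1/2}+G+r\tau\Theta.
\end{align*}
As $r\tau$ is polynomially small, we conclude that
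\begin{align}\label{Theta}
\Theta\preceq\Sigma/\tau+\tau G.
\end{align}

\emph{Step 4: from $\theta$ to $a$.} Let $\rho=m-\hat m$. Then $|a-\theta|_N\le C\|\rho\|$ and $\rho_0=0$. By \eqref{hatm}, between the times $t_n$,
\begin{align*}
\der\rho=(\hat L^*\rho-\dv\mathsf j)\der t+\der\mathcal M,\qquad\mathsf j=\frac1N\sum_i\Big[\Big(1-\frac{(Z^i)^2}N\Big)\theta^i+(1-Z^i)\gamma^i\Big]\delta_{X^i}.
\end{align*}
We have $\|\dv\mathsf j\|\le C(|\theta|_N+|Z-1|_N/\sqrt N)$. The martingale $\mathcal M$ has zero mass, and its quadratic variation in $H^{-3}$ grows at rate at most $CN^{2\varepsilon-1}(|Z-1|_N^2+|\theta|_N^2)$.

Let $I_n=[t_n,t_{n+1})\cap[0,t_*]$. On $I_n$, the process $\rho_t-(\mathcal M_t-\mathcal M_{t_n})$ solves, path by path, the Fokker--Planck equation for $\hat L$ with source $\hat L^*(\mathcal M_t-\mathcal M_{t_n})-\dv\mathsf j$. Lemma \ref{bce} holds for every realization of $\hat L$, with the same constants. Therefore
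\begin{align*}
\sup_{I_n}\|\rho\|\le C\sum_{l\le n}e^{-\eta(n-l)}f_l,\qquad f_l=\|\rho_{t_l}-\rho_{t_l-}\|+\int_{I_l}\|\dv\mathsf j\|\der t+\sup_{I_l}\|\mathcal M-\mathcal M_{t_l}\|_{-3}.
\end{align*}
By \eqref{Z} and Doob's inequality, $\sum_l\E f_l^2\preceq(1+\tau/N+r^2\tau)\Theta$. So $\E\int_0^{t_*}\|\rho\|^2\der t\preceq\Theta$. With \eqref{Theta}, this proves \eqref{window}.\qed

\medskip
\noindent\textbf{Proof of Proposition \ref{bias}.}
Put $\delta^2=\tau^4/N$ and $S=N^{1/4}$. Write $A\approx B$ when $|A-B|\preceq\tau^4N^{-5/8}$. Since $|DY|\le C(\sqrt h+h)$, the assumption gives
\begin{align}\label{small}
S^{-1/2}\delta+S^{3/2}\delta^2+S^{1/2}\delta\,\varpi(h)^{1/2}+S/N+N^{-1/2}\varpi(|DY|)\approx0.
\end{align}

\emph{Step 1: linearization.} Let $\omega^i=v^i-u_*(x_i)$. The function $\omega^i-w^i$ is $O(\|\nu\|)$, and its gradient is $O(\|\nu\|+N^{-1/2})$. So Proposition \ref{mono}, \eqref{gh} and Lemma \ref{attract} give
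\begin{align}\label{L2}
\varpi\big(\|\nu\|^2+|\alpha-b_*|_N^2+|\gamma|_N^2+|\tilde\omega|_N^2+|D\tilde\omega|_N^2\big)\preceq\delta^2.
\end{align}
Let $f=F(\cdot,m_\x)-F(\cdot,m_*)$, and let $K$ be the operator with kernel $F'(\cdot,m_*,\cdot)$. Then $f=K\nu+O(\|\nu\|^2)$ in every $H^k$. By \eqref{poisson} and \eqref{breg},
\begin{align}\label{eqomega}
\LL\omega^i=\lambda_N-\lambda-f(x_i)+O\big(|\alpha^i-b_*(x_i)|^2+1/N\big).
\end{align}
The function $\bar\omega-Y$ is bounded and its gradient is $O(N^{-1/2})$. Applying \eqref{resolvent} to it, we find
\begin{align}\label{qmu}
\varpi(\bar q)\approx\langle K\mu,m_*\rangle,\qquad\text{where }\mu=\varpi(\nu).
\end{align}
The signed measure $\mu$ has zero mass, and $\|\mu\|\preceq\delta$.

\emph{Step 2: a test function.} Let $A=H_{pp}(\cdot,Du_*)$. For a function $\phi$, let $\rho_\phi$ be the solution of $\A^*\rho_\phi=\dv(m_*AD\phi)$ with zero mass. There is a smooth $\phi$ such that
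\begin{align}\label{test}
\A\phi-K^*\rho_\phi=K^*m_*+\text{constant}.
\end{align}
Indeed, $\A$ is invertible modulo constants, and $\phi\mapsto K^*\rho_\phi$ is a compact perturbation. If the left-hand side is constant, pairing it with $\rho_\phi$ gives
\begin{align*}
\int AD\phi\cdot D\phi\,\der m_*+\langle K\rho_\phi,\rho_\phi\rangle=0,
\end{align*}
so $\phi$ is constant. The Fredholm alternative applies. We fix $\phi$ as in \eqref{test} and put $\vartheta=AD\phi$.

\emph{Step 3: an infinitesimal deviation.} Start $X$ from $\varpi$ and let $M_t^i=2^{-1/2}\int_0^t\vartheta(X^i)\cdot\der W^i$. The variable $\max_i\sup_{t\le S}|M_t^i|$ has $L^k$ norm $\preceq\sqrt S$ for every $k$. It\^o's formula gives
\begin{align}\label{ibp}
\frac1S\E(M_S,\tilde\omega(X_S))_N=\frac1S\E\int_0^S\frac1N\sum_i\vartheta(X^i)\cdot D_i\tilde\omega^i\,\der t+\frac1S\E\int_0^S(M,\LL^\beta\tilde\omega)_N\,\der t.
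\end{align}
The left-hand side is $\approx0$ by \eqref{small} and \eqref{L2}. Call the two terms on the right $I_1$ and $I_2$.

We have $\alpha^i-b_*(x_i)=-A(x_i)D_i\omega^i+O(\min(|D_i\omega^i|,|D_i\omega^i|^2))$. Also $D_i\omega^i=D_i\tilde\omega^i+D_iY+O(1/N)$ and $|\gamma^i|\le|D_iY|$. Therefore
\begin{align*}
\vartheta(x_i)\cdot D_i\tilde\omega^i=-D\phi(x_i)\cdot(\beta^i-b_*(x_i))+O\big(|D_i\tilde\omega^i|^2+|D_iY|+1/N\big).
\end{align*}
For $t\le S$, the law of $X_t$ is within $S/N$ of $\varpi$. So It\^o's formula for $\langle\phi,m_{X_t}\rangle$ gives $I_1\approx\langle\A\phi,\mu\rangle$.

For $I_2$, put $\rho^N_t=\frac1N\sum_iM_t^i\delta_{X_t^i}$. Let $\rho_t$ solve $\partial_t\rho=\A^*\rho-\dv(\vartheta m_*)$ with $\rho_0=0$. It has zero mass and converges exponentially fast to $\rho_\phi$. The difference $\rho^N-\rho$ solves the Fokker--Planck equation for $\A$ with source
\begin{align*}
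-\dv(\vartheta\nu_t)-\dv\frac1N\sum_iM^i(\beta^i-b_*(X^i))\delta_{X^i},
\end{align*}
and with a martingale term whose quadratic variation grows at rate at most $C(1+|M|_N^2)/N$. By \eqref{L2},
\begin{align*}
\big(\E\|\rho_t^N-\rho_t\|_{-6}^2\big)^{1/2}\preceq S^{3/2}\delta,\qquad t\le S.
\end{align*}
The same bound holds for $\bar M_t=\langle1,\rho^N_t-\rho_t\rangle$.

By \eqref{eqomega}, $(M,\LL^\beta\tilde\omega)_N$ equals $-\langle f,\rho^N\rangle+\bar M\langle f,m_X\rangle$, up to an error bounded by
\begin{align*}
C\max_i|M^i|\,\big(|\alpha-b_*|_N^2+1/N+\sqrt h\,|D\tilde\omega|_N\big).
\end{align*}
Using \eqref{small} and \eqref{L2} once more, we obtain
\begin{align*}
I_2\approx-\frac1S\int_0^S\langle K\E\nu_t,\rho_t\rangle\,\der t\approx-\langle K\mu,\rho_\phi\rangle.
\end{align*}
Thus \eqref{ibp} reads $\langle\A\phi-K^*\rho_\phi,\mu\rangle\approx0$. By \eqref{test} and \eqref{qmu}, this means that $\varpi(\bar q)\approx0$.\qed

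\section{Application to an ergodic differential game}
\begin{hypo}\label{hypgame}
There are a compact set $\mathsf U\subset\R^d$ and a continuous function $L:\T^d\times\mathsf U\to\R$ such that
\begin{align*}
H(x,p)=\max_{u\in\mathsf U}\{-u\cdot p-L(x,u)\}.
\end{align*}
\end{hypo}
As $H$ is differentiable, the maximum is reached only at $u=-H_p(x,p)$, and there $L(x,u)=\ell(x,p)$.

A \emph{Markov strategy} is a Borel map $\alpha^i:(\T^d)^N\to\mathsf U$. For a profile $\alpha$ of such strategies, Girsanov's theorem gives a weak solution of \eqref{sde} with drift $\alpha$. By Lemma \ref{bce} it has a unique invariant law $\pi^\alpha$, which is equivalent to Lebesgue measure. The cost of player $i$ is
\begin{align*}
J^i(\alpha)=\lim_{T\to\infty}\frac1T\E\int_0^T\big(L(X_t^i,\alpha^i(X_t))+F(X_t^i,m^i_{X_t})\big)\der t.
\end{align*}
The profile is a \emph{Markov equilibrium} if no player can lower her cost by choosing another Markov strategy.

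\begin{lemm}\label{verif}
Assume Hypotheses \ref{hyp} and \ref{hypgame}. A symmetric profile $\alpha$ is a Markov equilibrium if and only if $\alpha^i=-H_p(x_i,D_iv^i)$ almost everywhere for some symmetric solution of \eqref{nash}. In that case $J^i(\alpha)=\lambda_N$.
\end{lemm}
\begin{proof}
Let $v^i\in\bigcap_pW^{2,p}$ be the solution with zero mean of
\begin{align*}
\LL^\alpha v^i+L(x_i,\alpha^i)+F(x_i,m_\x^i)=J^i(\alpha).
\end{align*}
The family $v$ is symmetric. If the profile $\beta$ differs from $\alpha$ only for player $i$, integration against $\pi^\beta$ gives
\begin{align*}
J^i(\beta)-J^i(\alpha)=\int\big(L(x_i,\beta^i)+\beta^i\cdot D_iv^i-L(x_i,\alpha^i)-\alpha^i\cdot D_iv^i\big)\der\pi^\beta.
\end{align*}
This is nonnegative for every $\beta^i$ exactly when $\alpha^i=-H_p(x_i,D_iv^i)$ almost everywhere. In that case $v$ solves \eqref{poisson}, and it is $C^2$ by elliptic regularity. Conversely, a symmetric solution satisfies the Poisson equations above for its own feedbacks.
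\end{proof}

\begin{theo}\label{game}
Let $d\le3$ and assume Hypotheses \ref{hyp} and \ref{hypgame}. Symmetric Markov equilibria exist for every $N\ge2$. Each of them satisfies, for every $\varepsilon>0$ and every $i$,
\begin{align*}
|J^i(\alpha)-\lambda|+\Big(\int|\alpha^i(\x)-b(x_i,m_\x)|^2\,\pi^\alpha(\der\x)\Big)^{1/2}\le C_\varepsilon N^{-1+\varepsilon}.
\end{align*}
Moreover, for every initial configuration and every $t\ge0$,
\begin{align*}
\Ent(\pi^\alpha|m_*^{\otimes N})\le C,\qquad\E\|m_{X_t}-m_*\|^2\le C\big(e^{-\eta t}+1/N\big).
\end{align*}
\end{theo}
\begin{proof}
Existence follows from Lemmas \ref{exist} and \ref{verif}. The first estimate follows from Theorem \ref{second}, since $\pi^\alpha$ is invariant and exchangeable. By \eqref{controls}, $\E\int_s^{s+1}|\alpha-b|^2\der t\le C$ for all $s$, so Lemma \ref{attract} gives the last two estimates.
\end{proof}

\end{document}
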